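\documentclass[10pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,array}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Vt}{\widetilde{V}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\linedef}[1]{\textbf{#1}}
\newcommand{\sq}[9]{{\renewcommand{\arraystretch}{1.4}%
\begin{array}{|c|c|c|}\hline
#1&#2&#3\\\hline #4&#5&#6\\\hline #7&#8&#9\\\hline
\end{array}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}


\begin{document}

\title[Symmetries of magic squares of squares]{the symmetries of the surface of $3\times 3$ \\ magic squares of squares}
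\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $3\times3$ magic squares of squares form a nodal surface $V\subset\P^8$. Auel and Singer determined its geometric automorphism group, which has order $2048$. We give a short algebraic proof of their theorem, valid in every characteristic other than $2$ and $3$. We recover their topological invariants of the resolution without deforming $V$. Finally, we show that the resolution has geometric Picard rank at most $512$, so that their lower bound of $518$ cannot hold. No step requires a computer.
\end{abstract}

\maketitle

\section*{Introduction and Background}

\subsection*{Squares of Squares}
A $3\times3$ array is \linedef{magic} if its rows, its columns, and its two diagonals have a common sum. Nobody knows whether nine distinct perfect squares can be arranged in this way. If we allow repeated entries and take their square roots as coordinates, the solutions form a surface $V\subset\P^8$ over $\Q$. We write $\pi\colon\Vt\to V$ for its minimal resolution.

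Bremner \cite{Bremner} studied the K3 surfaces obtained by asking only six entries to be squares. Bruin, Thomas, and V\'arilly-Alvarado \cite{BTV} proved that $V$ has only finitely many curves of geometric genus at most one. Most recently, Auel and Singer \cite{AS} stated three theorems, on the automorphisms, the topology, and the Picard rank of $\Vt$. We simplify the proofs of the first two and correct the third.

\subsection*{Results and Outline}
The group $S=\mu_2^9/\mu_2$ acts on $V$ by changing signs of coordinates, and the dihedral group $D_4$ of order $8$ acts by rotating and reflecting the array. The main theorem says that there is nothing else. For $k=\Qbar$ it is \cite[Theorem~1]{AS}.

\begin{theoremintro}[Automorphisms]\label{thm:aut}
Let $k$ be an algebraically closed field of characteristic other than $2$ and $3$. Then $\Aut(V_k)=D_4\ltimes S$, a group of order $2048$, and lifting along $\pi$ gives an isomorphism $\Aut(V_k)\cong\Aut(\Vt_k)$.
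\end{theoremintro}

We prove Theorem~\ref{thm:aut} in Section~\ref{sec:V}, which does not depend on the later sections. One has to show that automorphisms are linear, and then find the linear ones.

For the first step, Auel and Singer pass to $\C$ using the automorphism scheme. They then use the torsion-freeness of $\Pic(\Vt)$, which they deduce from Theorem~\ref{thm:hodge} below, and hence from a smoothing of $V$ and theorems of Atiyah and Lefschetz. We observe that only $3$-torsion matters, and that averaging over the $2$-group $S$ rules it out. The use of ample ramification curves to control \'etale covers of an abelian cover is familiar from the work of Pardini and Tovena \cite{PT}.

For the second step, Auel and Singer study the action on the space of defining quadrics, finding its kernel by a commutation argument and its image by a discriminant and Gale duality. We instead read off the nine coordinates from the eight quadrics of rank three. The idea of using such quadrics is due to Stoll and Testa \cite[Section~2]{ST}, who applied it to the surface of cuboids. That surface is canonically embedded, so the first step does not arise for it. The grid that we use, and the count of lines through its points, already appear in \cite{AS}.

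The next result is \cite[Theorem~2]{AS}.

\begin{theoremintro}[Topological Invariants]\label{thm:hodge}
The complex surface $\Vt(\C)$ is simply connected, its integral cohomology has no torsion, and
\[
h^{1,0}=0,\qquad h^{2,0}=111,\qquad h^{1,1}=544,\qquad c_1^2=576,\qquad c_2=768.
\]
Its Betti numbers are $1,0,766,0,1$, and its intersection form is the odd unimodular form $\langle1\rangle^{\oplus223}\oplus\langle-1\rangle^{\oplus543}$.
\end{theoremintro}

We prove Theorem~\ref{thm:hodge} in Section~\ref{sec:hodge}. As in \cite{ST}, we apply the Lefschetz theorem to the singular model and use Noether's formula. This replaces the smoothing, Atiyah's theorem, and the generating function for Hodge numbers used in \cite{AS}.

Finally, \cite[Theorem~3]{AS} asserts that the geometric Picard group of $\Vt$ is torsion-free of rank between $518$ and $544$. The lower bound, which comes from a machine computation of an intersection matrix, is false. We prove the rest of the statement in the following form.

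\begin{theoremintro}[Bounds on the Picard Rank]\label{thm:pic}
The group $\Pic(\Vt_{\Qbar})$ is free abelian of rank $\rho$, where $335\le\rho\le512$.
\end{theoremintro}

In Section~\ref{sec:pic}, we split the transcendental cohomology under the characters of $S$, in the manner of Shioda \cite{Shioda} and Terasoma \cite{Terasoma}. Sixteen of the summands come from products of non-isogenous elliptic curves, and each of these lowers the bound $544$ by two. We do not determine $\rho$, and we have not located the error in the computation of \cite{AS}.

\section{The Surface of Magic Squares of Squares}\label{sec:V}

Throughout this section we work over the field $k$ of Theorem~\ref{thm:aut}.

\subsection{Equations and Singularities}
Adding the four sums through the center of a magic square shows that the common sum is three times the central entry. The center and the two upper corners therefore determine the square. This gives Lucas's parametrization
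\[
\sq{z-\eta}{z+\xi+\eta}{z-\xi}{z-\xi+\eta}{z}{z+\xi-\eta}{z+\xi}{z-\xi-\eta}{z+\eta}
\]
Its entries are the nine forms $\ell_p=z+m\xi+n\eta$, where $p=(m,n)$ runs over the \linedef{grid} $\Pi=\{-1,0,1\}^2$. We index the coordinates $x_p$ of $\P^8$ accordingly. Then $V$ is the preimage of the plane of magic squares under the squaring map $[x_p]\mapsto[x_p^2]$, and it is cut out by the six-dimensional space of quadrics
\[
W=\Bigl\{\,\sum c_px_p^2\ :\ \sum c_p\ell_p=0\,\Bigr\}.
\]
Squaring restricts to a finite Galois cover $f\colon V\to\P^2$ with group $S$, of the kind studied by Hirzebruch \cite{Hirzebruch}.

By a \linedef{line} of $\Pi$ we mean one of its three rows, three columns, or two diagonals. Any two of the $\ell_p$ are linearly independent. The determinant of three of them is, up to sign, twice the area of a triangle in $\Pi$, an integer between $0$ and $4$. Hence three of them are dependent over $k$ exactly when their indices form a line $\lambda=\{p,q,r\}$. If $q$ is the midpoint, the corresponding element of $W$ is
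\[
Q_\lambda=x_p^2-2x_q^2+x_r^2.
\]
All quadrics in $W$ are diagonal, so up to scalars \emph{the eight $Q_\lambda$ are the only elements of $W$ of rank three}.

The following facts are known \cite{BTV,AS}, and we include their proof.

\begin{lemma}\label{lem:basic}
The surface $V$ is a normal integral complete intersection whose singularities are $256$ nodes. Moreover, $\omega_V\cong\OO_V(3)$ and $\omega_{\Vt}\cong\pi^*\OO_V(3)$.
\end{lemma}

\begin{proof}
Since $V$ is finite over $\P^2$ and is defined by six quadrics in $\P^8$, it is a complete intersection. So it is connected, with $\omega_V\cong\OO_V(12-9)$.

On each standard affine chart, $V$ is obtained from an affine plane by adjoining square roots of the $\ell_p$, and adjoining the square root of a unit is \'etale. At a point of $V$, either at most two of the $\ell_p$ vanish, or exactly three do and their indices form a line $\lambda$. In the first case the vanishing forms are part of a coordinate system on the plane, so $V$ is smooth. In the second, $V$ is locally \'etale over the cone $Q_\lambda=0$ in $\mathbb{A}^3$, so it has a node. There are $8\cdot2^5=256$ such points. Thus $V$ is normal, hence integral. Blowing up the nodes gives the minimal resolution, which is crepant.
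\end{proof}

As for any complete intersection of positive dimension \cite[Exercises~II.8.4 and III.5.5]{Hartshorne}, we have
\begin{equation}\label{eq:ring}
\bigoplus_{n\ge0}H^0(V,\OO_V(n))=k[x_p:p\in\Pi]/(W).
\end{equation}

\subsection{Automorphisms}
We will use the Enriques--Severi--Zariski theorem: on a normal integral projective surface over $k$, the support of an effective ample divisor is connected \cite[Corollary~III.7.9]{Hartshorne}.

\begin{lemma}\label{lem:torsion}
A line bundle $L$ on $V$ with $L^3\cong\OO_V$ is trivial.
\end{lemma}

\begin{proof}
Let $\sigma\in S$ change the sign of a single coordinate $x_p$. It is the identity on the reduced curve $Z=\{x_p=0\}\subset V$, so $N=\sigma^*L\otimes L^{-1}$ is trivial on $Z$. Suppose that $N$ is nontrivial on $V$. Then it has order three, and the \'etale cover $\Spec(\OO_V\oplus N\oplus N^2)\to V$ is connected, hence normal and integral. The preimage $Z'$ of $Z$ is reduced and supports an ample divisor, so $h^0(\OO_{Z'})=1$. But $h^0(\OO_{Z'})=3h^0(\OO_Z)$ because $N|_Z$ is trivial, a contradiction.

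Hence $\sigma^*L\cong L$ for these generators, and so for all $\sigma\in S$. Writing $L=\OO_V(D)$, we get
\[
D\sim256D\sim\sum_{\sigma\in S}\sigma^*D=f^*f_*D.
\]
The class of $f_*D$ is torsion in $\Pic(\P^2)=\Z$, so it is zero, and $D\sim0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aut}]
Automorphisms of $V$ lift to the blow-up $\Vt$ of its singular points. Conversely, automorphisms of $\Vt$ descend, because by Lemma~\ref{lem:basic} the canonical map of $\Vt$ is $\pi$ followed by an embedding of $V$. So $\Aut(V)\cong\Aut(\Vt)$. The group $D_4\ltimes S$ acts faithfully, since $V$ is irreducible and spans $\P^8$.

Let $g\in\Aut(V)$. It preserves $\omega_V\cong\OO_V(3)$, so $g^*\OO_V(1)\cong\OO_V(1)$ by Lemma~\ref{lem:torsion}. By \eqref{eq:ring}, $g$ is given by a linear substitution preserving $W$, which must permute the eight $Q_\lambda$ up to scalars. The partial derivatives of $Q_\lambda$ span the space $U_\lambda=\langle x_p:p\in\lambda\rangle$, so $g$ permutes the $U_\lambda$. The nonzero intersections of two distinct $U_\lambda$ are exactly the nine spaces $\langle x_p\rangle$. Therefore
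\[
g^*x_p=a_p\,x_{\tau(p)}
\]
for some $a_p\in k^\times$ and some permutation $\tau$ of $\Pi$ that takes lines to lines.

The center of $\Pi$ lies on four lines, each corner on three, and every other point on two. So $\tau$ fixes the center and permutes the corners, keeping opposite corners opposite. It is determined by its effect on the corners, since every other point lies on a line through two of them. This leaves at most eight choices for $\tau$, and the elements of $D_4$ supply eight. After composing with one of them, we may assume that $\tau$ is the identity. Then $g^*Q_\lambda$ is a multiple of $Q_\lambda$, so $a_p^2$ is constant along every line, and hence on $\Pi$. That is, $g\in S$.
\end{proof}

\section{Hodge Numbers and the Intersection Form}\label{sec:hodge}

From now on we work over $\C$. We use the Lefschetz theorem in the following form \cite[Part~II, Sections~1.1--1.2]{GM}; see also \cite[Section~9]{FL}. If $X$ is a connected smooth projective variety of dimension $n$, if $\varphi\colon X\to\P^N$ is finite, and if $\Lambda\subset\P^N$ is any linear subspace of codimension $c$, then the pair $(X,\varphi^{-1}\Lambda)$ is $(n-c)$-connected.

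\begin{proof}[Proof of Theorem~\ref{thm:hodge}]
Taking $\varphi$ to be the squaring map shows that $(\P^8,V)$ is $2$-connected. So $V$ is simply connected, and $H_2(V,\Z)\to H_2(\P^8,\Z)$ is onto. The map $\pi$ collapses $256$ disjoint $2$-spheres, so up to homotopy $V$ is obtained from $\Vt$ by attaching $3$-cells. Hence $\Vt$ is simply connected, and $H_2(\Vt,\Z)\to H_2(V,\Z)$ is onto as well.

By Poincar\'e duality and universal coefficients, $b_1=b_3=0$, the cohomology of $\Vt$ is torsion-free, and the intersection form is unimodular. The two surjections give a class $\gamma\in H_2(\Vt,\Z)$ of degree one in $\P^8$. Wu's formula gives $\gamma^2\equiv K_{\Vt}\cdot\gamma=3\pmod 2$, so the form is odd.

By Lemma~\ref{lem:basic} and \eqref{eq:ring}, we have
\[
c_1^2=3^2\cdot2^6=576,\qquad h^{2,0}=h^0(\OO_V(3))=\binom{11}{3}-6\cdot9=111.
\]
Noether's formula yields $c_2=12\cdot112-576=768$. Thus $b_2=766$ and $h^{1,1}=766-222=544$. By the Hodge index theorem, the signature is $(2h^{2,0}+1,\,h^{1,1}-1)=(223,543)$. Finally, an odd indefinite unimodular form is diagonalizable over $\Z$ \cite[Chapter~V]{Serre}.
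\end{proof}

\section{The Picard Rank of $\Vt$}\label{sec:pic}

In this section, we compare the transcendental cohomology of $\Vt$ with that of the double planes it covers.

For a smooth projective surface $X$, let $T(X)\subset H^2(X,\Q)$ be the orthogonal complement of the divisor classes. By the Lefschetz theorem on $(1,1)$-classes, it is the smallest rational sub-Hodge structure whose complexification contains $H^{2,0}(X)$. We say that it is \linedef{generated} by $H^{2,0}(X)$. Put
\[
\delta(X)=\dim T(X)^{1,1}=h^{1,1}(X)-\rho(X).
\]
Blowing up a point does not change $T(X)$. So a dominant rational map of surfaces $\varphi\colon Y\dashrightarrow X$ identifies $T(X)$ with the sub-Hodge structure of $T(Y)$ generated by $\varphi^*H^{2,0}(X)$.

\subsection{Double Planes}
For $I\subset\Pi$ with six or eight elements, let $X_I$ be the minimal resolution of the double plane $w^2=\prod_{p\in I}\ell_p$. If $I$ contains $t_I$ lines of $\Pi$, the branch curve has $t_I$ triple points and $\binom{|I|}{2}-3t_I$ double points. These give rational double points with four exceptional curves and one exceptional curve, respectively. Counting also the pullback of a line, we get
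\begin{equation}\label{eq:lower}
\rho(X_I)\ge1+\binom{|I|}{2}+t_I.
\end{equation}
By the formulas for double covers \cite[Section~V.22]{BHPV}, the pair $(h^{2,0},h^{1,1})$ is $(1,20)$ for each of the $84$ sets of size six, and $(3,38)$ for each of the nine sets of size eight.

\begin{lemma}\label{lem:sum}
We have $544-\rho(\Vt)=\sum_I\delta(X_I)$.
\end{lemma}

\begin{proof}
Setting $w=\prod_{p\in I}x_p$ defines a dominant map $\varphi_I\colon\Vt\dashrightarrow X_I$. The group $S$ acts on $w$ by the character $\chi_I(\varepsilon)=\prod_{p\in I}\varepsilon_p$, and these characters are distinct. The involution $w\mapsto-w$ acts as $-1$ on $H^{2,0}(X_I)$, because $\P^2$ has no holomorphic $2$-forms. So $\varphi_I^*H^{2,0}(X_I)$ lies in the $\chi_I$-eigenspace of $H^2(\Vt)$. That eigenspace is a rational sub-Hodge structure, so it contains $\varphi_I^*T(X_I)$. The sum of the $\varphi_I^*T(X_I)$ is therefore direct. Its $(2,0)$-part has dimension $84+9\cdot3=111=h^{2,0}(\Vt)$, so the sum is all of $T(\Vt)$. Now compare $(1,1)$-parts.
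\end{proof}

\subsection{Sixteen K3 Surfaces}
Let $E_\mu$ denote the elliptic curve $y^2=x(x-1)(x-\mu)$. The next lemma is an explicit form of the known relation between Kummer surfaces of products and twisted Legendre pencils; see Clingher, Doran, and Malmendier \cite{CDM}.

\begin{lemma}\label{lem:kummer}
Let $a,b\in\C\smallsetminus\{0,\pm1\}$, and let
\[
P(u,v)=(1-ab)^2+4ab\,u-(1-a^2)(1-b^2)\,v
\]
be the affine function with values $(1-ab)^2$, $(1+ab)^2$, $(a-b)^2$ at $(0,0)$, $(1,0)$, $(0,1)$. Then there is a dominant rational map from $E_{a^2}\times E_{b^2}$ to the surface $w^2=u(1-u)v(1-v)P(u,v)$.
\end{lemma}

\begin{proof}
Substitute
\[
u=-\frac{(s-t)^2}{4st},\qquad v=\frac{(t-b)(s-abt)}{(1-b^2)\,t\,(s-a)}.
\]
This map is dominant: $u$ is a nonconstant function of $s/t$, and $v$ is nonconstant when $s/t$ is fixed at a general value. Expanding gives
\begin{gather*}
1-u=\frac{(s+t)^2}{4st},\qquad 1-v=\frac{(1-bt)(bs-at)}{(1-b^2)\,t\,(s-a)},\\
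P(u,v)=\frac{(s-abt)(bs-at)(1-as)}{st\,(s-a)}.
\end{gather*}
So up to a square in $\C(s,t)$, the product $u(1-u)v(1-v)P$ equals
\[
s(s-a)(1-as)\cdot t(t-b)(1-bt).
\]
The curve $y^2=s(s-a)(1-as)$ becomes $E_{a^2}$ on putting $x=as$ and rescaling $y$, and likewise for the second factor.
\end{proof}

\begin{prop}\label{prop:sixteen}
At least sixteen of the sets $I$ of size six have $\delta(X_I)=2$.
\end{prop}

\begin{proof}
Let $I_1$ and $I_2$ be the sets of filled cells in the following two pictures of the grid $\Pi$:
\[
\sq{2v}{1+u+2v}{}{v-1}{}{}{-2}{u-1}{2u}
\qquad\qquad
\sq{}{-2v}{}{}{1-v}{3-4u-v}{4u}{2}{4-4u}
\]
In each picture the entries depend affinely on the position $p$. They are the forms $\ell_p$, written in coordinates $(u,v)$ on an affine chart of $\P^2$. Neither set has a nontrivial symmetry, and only $I_2$ contains the center, so their images under the eight symmetries of the grid are sixteen distinct sets. These symmetries are induced by linear changes of $(\xi,\eta)$, so it suffices to treat $I_1$ and $I_2$.

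We will apply Lemma~\ref{lem:kummer} with $P$ proportional to $1+u+2v$ and to $3-4u-v$, respectively. Since $X_{I_j}$ and $E_{a^2}\times E_{b^2}$ both have $h^{2,0}=1$, it gives $T(X_{I_j})\cong T(E_{a^2}\times E_{b^2})$. If the two curves are not isogenous, then $\delta(X_{I_j})=4-2=2$. Our curves will be defined over $\Qbar$, so it is enough to find a prime at which they have good reductions that are not geometrically isogenous.

For $I_1$, let $c=\sqrt2-1$, $a=(2+\sqrt3)c$, and $b=(2-\sqrt3)c$. Then
\[
1-ab=2c,\qquad 1+ab=2\sqrt2\,c,\qquad a-b=2\sqrt3\,c,
\]
so $P=4c^2(1+u+2v)$. The numbers $a$ and $b$ are algebraic units, with
\[
a^2+a^{-2}=42-16\sqrt6,\qquad b^2+b^{-2}=42+16\sqrt6.
\]
At a prime above $5$ where $\sqrt6\equiv1$, these reduce to $1$ and $3$. Neither is $2$, so both curves have good reduction. In characteristic $5$, the curve $E_\mu$ is supersingular exactly when $1+4\mu+\mu^2=0$, that is, when $\mu+\mu^{-1}=1$ \cite[Theorem~V.4.1]{Silverman}. So one reduction is supersingular and the other is ordinary.

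For $I_2$, let $a=e^{2\pi i/24}$ and $b=a^7$. Then $b^2=-a^2$, and $\zeta=ab$ is a primitive cube root of unity. Hence
\[
(1-ab)^2=-3\zeta,\qquad(1+ab)^2=\zeta,\qquad(a-b)^2=-2\zeta,
\]
so $P=-\zeta(3-4u-v)$. Since $2$ has order $12$ modulo $13$, there is a prime above $13$ where $a^2\equiv2$. The reductions are $E_2$ and $E_{-2}$. Their cubics take nonzero square values on $\F_{13}$ exactly at $x\in\{6,9\}$ and at $x\in\{3,5,7,8,9,10\}$, so the curves have $8$ and $16$ points. Both are therefore ordinary, with Frobenius eigenvalues $3\pm2i$ and $-1\pm2\sqrt{-3}$. Their geometric endomorphism algebras are $\Q(i)$ and $\Q(\sqrt{-3})$, so they are not geometrically isogenous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pic}]
Since $h^1(\OO_{\Vt})=0$, the Picard scheme of $\Vt$ is \'etale, so $\Pic(\Vt_{\Qbar})=\Pic(\Vt_\C)$. By the exponential sequence, this group embeds in the free abelian group $H^2(\Vt,\Z)$. Every $\delta(X_I)$ is nonnegative, so Lemma~\ref{lem:sum} and Proposition~\ref{prop:sixteen} give
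\[
\rho\le544-16\cdot2=512.
\]

By \eqref{eq:lower}, we have $\delta(X_I)\le4-t_I$ when $|I|=6$, and $\delta(X_I)\le9-t_I$ when $|I|=8$. Each of the eight lines lies in $20$ sets of size six and in $6$ sets of size eight. Hence
\[
\sum_{|I|=6}\delta(X_I)\le84\cdot4-8\cdot20=176,\qquad
\sum_{|I|=8}\delta(X_I)\le9\cdot9-8\cdot6=33,
\]
and $\rho\ge544-176-33=335$.
\end{proof}

\begin{remark}
For $|I|=6$, the surface $X_I$ is dominated by the octic K3 surface obtained by projecting $V$ to the coordinates in $I$, so their minimal resolutions have the same Picard rank. These ranks are computed by machine in \cite[Table~2]{AS}, where an independent computation by Testa and V\'arilly-Alvarado is also reported. Our $I_1$ and $I_2$ belong to orbits $15$ and $8$ of that table, and the listed rank $18$ agrees with Proposition~\ref{prop:sixteen}.

Counted with orbit lengths, the table gives $20$ surfaces of rank $20$, $40$ of rank $19$, and $24$ of rank $18$. Granting all of its entries, which we have not proved here, we get $\sum_{|I|=6}\delta(X_I)=88$, and Theorem~\ref{thm:pic} sharpens to $423\le\rho\le456$.
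\end{remark}

\end{document}
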